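\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\UV}{{\rm UV}}
\newcommand{\IR}{{\rm IR}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Special K\"ahler geometry and scaling dimensions]
{Special K\"ahler geometry, scaling dimensions and
renormalization group flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compare the scaling dimensions of a Seiberg--Witten geometry at
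infinity with those at a point of its base. We prove that each of the
ordered dimensions can only decrease, as predicted by Xie and Yau, and
that they all stay the same only if the geometry is a cone. It follows
that the central charges $a$ and $c$, as given by the formulas of Shapere
and Tachikawa, both drop along every nontrivial Coulomb branch flow from a
conformal theory. The results apply to integrable systems with a scaling
symmetry, to their mass deformations and to Hitchin systems.
\end{abstract}

\maketitle

\section*{Introduction}

The Coulomb branch of a four-dimensional field theory with $\NN=2$
supersymmetry carries a special K\"ahler metric, which is singular along a
discriminant \cite{SW,DW,Fr}. Two lists of numbers can be read off from
this metric. At large distances it looks like a cone, up to logarithms,
and the coordinates have scaling dimensions $\Delta_1\leq\dots\leq\Delta_r$.
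These belong to the ultraviolet theory. Near a given point, a vacuum, it
looks like another cone, with dimensions $w_1\leq\dots\leq w_r$. These
belong to the infrared fixed point at which the renormalization group flow
ends. Xie and Yau \cite{XY} proved the inequalities
\[
w_j\leq\Delta_j\qquad\textup{for }j=1,\dots,r
\]
for the theories defined by isolated threefold hypersurface singularities.
They raised the problem for general $\NN=2$ theories and predicted that
semicontinuity always holds \cite[\S 5]{XY}.

Their argument expresses the dimensions through the spectrum of the
singularity and then uses the semicontinuity theorem of Varchenko and
Steenbrink \cite{St}. Outside this class, and outside rank one, where
Kodaira's classification is available \cite{ALLM}, we know only of checks
in examples, cf.\ \cite{XZ,XY}. Such checks can be delicate. A plausible
assignment of infrared dimensions in $SU(N)$ gauge theory appeared to
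violate even the $a$-theorem \cite{ST2}, until it was corrected in
\cite{GST}.

The first purpose of this paper is to prove the inequalities in any rank
and for any vacuum, directly from the special K\"ahler metric. Masses and
relevant couplings may be switched on, and the infrared theory may contain
infrared free gauge groups. We also show that equality holds for all $j$
only if the geometry is a cone with its apex at the given vacuum, so that
nothing flows.

The second purpose concerns the central charges $a$ and $c$. For $a$ there
is a general field theoretic argument for monotonicity \cite{KS}. For $c$
there can be none, because it increases along some flows with $\NN=1$
supersymmetry \cite{AFGJ}. Shapere and Tachikawa \cite{ST1} expressed both
numbers through the Coulomb branch. From their formulas we deduce that
$a$, $c$ and $2a-c$ all decrease strictly along every nontrivial flow from
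a conformal theory to a vacuum on its Coulomb branch, deformed or not. For
hypersurface singularities this again follows from \cite{XY}.

A special K\"ahler metric has nonnegative bisectional curvature. On a
smooth complete K\"ahler manifold with this property the vanishing order
of a holomorphic function is at most its order of growth
\cite{Ni,CFYZ,Li}, and along the K\"ahler--Ricci flow (with bounded
curvature) each eigenvalue of $t\,{\rm Ric}$ is nondecreasing
\cite[theorem 6.1]{CT}. Our results are analogues of these facts. But our
metrics are incomplete, and the interesting vacua are their worst
singularities. We use neither geodesics nor a flow of metrics. Instead we
bring the two weighted coordinate systems into a common normal form. It
singles out an affine line from the vacuum to infinity, and on this line
the inequality becomes a Schwarz lemma.

The statements are about geometry, and the following is taken from physics.
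The Coulomb branch is assumed to be $\C^r$, as in \cite{XY,Ma}. The
existence of an infrared scaling limit is part of what is meant by a flow
to a fixed point; we do not prove it, and we need only one of the two
estimates which it implies. The formulas of \cite{ST1} serve as the
definition of $a$ and $c$. Higgs branch flows and the number of mass
parameters are not considered.

\section*{Outline}

Section \ref{s1} contains the definitions. Section \ref{s2} studies the
length of holomorphic one-forms and shows that the estimates in the
definitions follow from the usual asymptotic conditions. The normal form
and the semicontinuity theorem are in section \ref{s3}, the central
charges in section \ref{s4}. In section \ref{s5} the hypotheses are
verified for families of Lagrangian fibrations and for the Hitchin system
of any semisimple group.

\section{Some definitions}\label{s1}

\noindent
The letter $C$ denotes positive constants which may change from line to
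line. If coordinates $x_1,\dots,x_r$ are given real weights
$w_1,\dots,w_r\geq 1$, then the monomial $x^\alpha$ has weight
$w\cdot\alpha$, and we write
\[
\|x\|:=\max_j|x_j|^{1/w_j},\qquad
\rho_t(x):=(t^{w_1}x_1,\dots,t^{w_r}x_r)\quad\textup{for }t>0.
\]

\subsection{Special K\"ahler metrics}\label{s1.1}

A K\"ahler metric $g$ is \emph{special} \cite{Fr} if the manifold is
covered by charts with holomorphic coordinates $z^1,\dots,z^r$ and
holomorphic functions $F$ such that
\begin{equation}\label{1.1}
g=\sum_{j,k}\Imm\tau_{jk}\,dz^j\,d\bar z^k,\qquad
\tau_{jk}=\frac{\partial^2F}{\partial z^j\partial z^k},
\end{equation}
and such that the tuples $(dz^j,d(\partial F/\partial z^j))$ of two charts
differ by a locally constant real symplectic matrix. The coframe
$dz^1,\dots,dz^r$ and the map $\tau$ to the Siegel upper half space can be
continued along every path, and \eqref{1.1} remains true. The K\"ahler
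form is called $\omega$. The length of a vector or covector with respect
to $g$ is denoted by $|\cdot|$.

\subsection{Seiberg--Witten geometries}\label{s1.2}

Let $B=\C^r$ have coordinates $u_1,\dots,u_r$ with weights
$\Delta_1,\dots,\Delta_r\geq 1$. The largest weight of a monomial in a
polynomial $f\neq 0$ is called $\deg f$. The sum of the terms of this
weight is the \emph{leading part} of $f$.

\begin{definition}\label{d1.1}
A \emph{Seiberg--Witten geometry} $(B,D,g)$ with \emph{ultraviolet
dimensions} $\Delta_1,\dots,\Delta_r$ consists of a closed analytic subset
$D\subsetneq B$ and a special K\"ahler metric $g$ on $B^\circ:=B-D$ with
two properties.
\begin{itemize}
\item[(1)] \emph{Growth condition}: on $B^\circ$
\begin{equation}\label{1.2}
|du_j|\leq C(1+\|u\|)^{\Delta_j-1}\qquad\textup{for }j=1,\dots,r.
\end{equation}
\item[(2)] \emph{Area condition}: if $\Phi:\C^2\to B$ is holomorphic and
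its image is not contained in $D$, then the integrals of $\Phi^*\omega$
over the discs $\{|\zeta|\leq 1\}\times\{s\}$, with $\Phi^{-1}(D)$
removed, stay bounded as $s\to 0$.
\end{itemize}
The metric is \emph{scale invariant} in the coordinates $u$ if
$\rho_t^*g=t^2g$ for all $t>0$, wherever both sides are defined.
\end{definition}

The first condition says that $u_j$ has dimension at most $\Delta_j$ at
infinity, in units in which length has dimension one. The second is a form
of the requirement that the singularities are at finite distance. Both
hold on the base of an integrable system with a scaling symmetry and of
its deformations, see proposition \ref{p5.1}.

Polynomial coordinates $y_1,\dots,y_r$ on $B$, with the weights $\Delta_j$
in some order, are called \emph{adapted} if they define the same function
$\deg$ as the $u_j$. Then $1+\|y\|$ and $1+\|u\|$ are comparable. If $y_j$
has weight $\Delta_j$, then $\partial y_j/\partial u_k$ is zero or has
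degree at most $\Delta_j-\Delta_k$. Therefore \eqref{1.2} holds in all
adapted coordinates. Adapted coordinates arise from translations, from
linear changes which respect the filtration by degree, and from the
triangular changes $y_j=u_j+p_j(u)$, where $\deg p_j\leq\Delta_j$ and
$p_j$ involves only variables of weight less than $\Delta_j$. In each case
the inverse is of the same kind.

\subsection{Infrared dimensions}\label{s1.3}

\begin{definition}\label{d1.2}
A \emph{scaling chart} at a point $b\in B$ consists of local holomorphic
coordinates $x_1,\dots,x_r$ centered at $b$ and weights
$w_1,\dots,w_r\geq 1$ such that near $b$
\begin{equation}\label{1.3}
|dx_j|\leq C\|x\|^{w_j-1}\qquad\textup{for }j=1,\dots,r.
\end{equation}
The $w_j$ are called \emph{infrared dimensions}. For a holomorphic germ
$f=\sum c_\alpha x^\alpha\neq 0$ put
$\ord f:=\min\{w\cdot\alpha\ |\ c_\alpha\neq 0\}$.
\end{definition}

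Lemma \ref{l2.2} (b) will show that any coordinates in which $g$ is
asymptotic to a cone at $b$, up to logarithms, form a scaling chart. So
the Coulomb branch operators of the infrared theory, with their
dimensions, give one. Free vector multiplets are included; they have
$w_j=1$. The condition \eqref{1.3} is one-sided, and a point may have
other scaling charts as well. Our results hold for all of them.

\section{The length of a one-form}\label{s2}

\noindent
In this section $g$ is a special K\"ahler metric on $B^\circ=B-D$ for
which the functions $|du_j|$ are locally bounded on $B$. Part (a) of lemma
\ref{l2.1} is the known positivity of the curvature, cf.\ \cite{Fr}. Part
(b) will allow us to work on lines which lie inside $D$. It is the only
place where the area condition is needed. Lemma \ref{l2.2} relates the
definitions of section \ref{s1} to the usual asymptotic conditions and is
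not used in sections \ref{s3} and \ref{s4}.

\begin{lemma}\label{l2.1}
\begin{itemize}
\item[(a)] The function $\log|\cdot|$ is plurisubharmonic on the total
space of $T^*B^\circ$. If $\xi$ is a holomorphic one-form on an open set
$U\subset B$, then $\log|\xi|$ has a unique plurisubharmonic extension
from $U-D$ to $U$. From now on $|\xi|$ is defined on $U$ in this way.
\item[(b)] Suppose that the area condition holds, and let $y_1,\dots,y_r$
be adapted coordinates. Then $|dy_i|$ does not vanish identically on the
$y_i$-axis.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\xi=\sum\xi_jdz^j$ formula \eqref{1.1} gives
\[
|\xi|^2=\sup_{v\in\C^r}\Big(2\Ree\sum_j\xi_jv^j
-\sum_{j,k}\Imm\tau_{jk}(z)\cdot\Ree(v^j\bar v^k)\Big).
\]
For fixed $v$ the bracket is pluriharmonic in $(z,\xi)$. So the smooth
function $|\xi|^2$ is plurisubharmonic. The same then holds for
$|e^f|^2|\xi|^2=|e^f\xi|^2$, where $f$ is any local holomorphic function
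of $(z,\xi)$. This is equivalent to $\log|\xi|$ being plurisubharmonic.

For a holomorphic one-form $\xi$ on $U$, the function $\log|\xi|$ is
plurisubharmonic on $U-D$ and locally bounded above on $U$. Hence it
extends across the analytic set $D$. The value at a point of $D$ is the
upper limit of the values outside $D$.

(b) Choose $q\in B^\circ$ and define $\Phi(\zeta,s):=\zeta e_i+sq$ in the
coordinates $y$, where $e_i$ is the $i$-th unit vector. The set of $s$
with $\Phi(\C\times\{s\})\subset D$ is analytic and does not contain $1$,
so it is discrete. For all other $s$ the line $\Phi(\C\times\{s\})$ meets
$D$ in a discrete set, and elsewhere on it
$|\partial/\partial y_i|\geq 1/|dy_i|$.

If $|dy_i|$ vanished on the axis, upper semicontinuity would give
\[
\sup_{|\zeta|\leq 1}|dy_i|(\Phi(\zeta,s))\to 0\qquad\textup{as }s\to 0.
\]
Then the areas of the discs would tend to infinity.
\end{proof}

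\begin{lemma}\label{l2.2}
\begin{itemize}
\item[(a)] The area condition holds if every point of $B$ has a
neighborhood $U$ such that $\omega$ has a bounded potential on $U-D$.
\item[(b)] Let $x$ be weighted coordinates centered at $b$. Suppose that
there is a nonempty open set $U\subset\C^r$ with the following property:
for every $\varepsilon>0$ and all sufficiently small $t$
\begin{equation}\label{2.1}
t^{-2}\rho_t^*g\ \geq\ e^{-\varepsilon|\log t|}\sum_jdx_j\,d\bar x_j
\qquad\textup{on }U-\rho_t^{-1}(D).
\end{equation}
Then $x$ is a scaling chart.
\item[(c)] If \eqref{2.1} holds with $x=u$ for all sufficiently large $t$,
and if the $|du_j|$ have at most polynomial growth, then \eqref{1.2} holds.
\end{itemize}
\end{lemma}

Condition \eqref{2.1} is satisfied if $t^{-2}\rho_t^*g$ converges to a
metric uniformly on some open set. It also allows corrections by powers of
$\log t$, as they occur for running gauge couplings.

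\begin{proof}
(a) A bounded potential $K$ extends to a plurisubharmonic function on $U$.
Cover $\{|\zeta|\leq 1\}$ by finitely many discs whose doubles are mapped
by $\Phi(\cdot,s)$ into such sets $U$ for all small $s$. On each of them
the area is at most $\int\chi\,dd^c\Phi^*K=\int\Phi^*K\,dd^c\chi$, where
$\chi(\zeta)$ is a cutoff function. This is bounded independently of $s$.

(b) and (c) are proved together, with $t\to 0$ in (b) and with
$t\to\infty$, $w=\Delta$ in (c). Fix $j$ and put
\[
\varphi:=\log|dx_j|,\qquad M(t):=\sup_{\|x\|\leq t}\varphi,\qquad
\varphi_t:=\frac{\varphi\circ\rho_t-M(t)}{|\log t|}.
\]
The function $M$ is nondecreasing and convex in $\log t$. The limit
$\nu:=\lim M(t)/\log t$ is finite in both cases, and convexity gives
$M(t)\leq\nu\log t+C$ for $t$ near the limit.

The supremum of $\varphi_t$ over $\{\|x\|\leq R\}$ is $0$ for $R=1$, and
it tends to $0$ for every $R$. By the compactness theorem for subharmonic
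functions \cite[\S 3.2]{Ho} a subsequence converges in $L^1_{loc}(\C^r)$
to a plurisubharmonic function which is $\leq 0$. Such a function is
constant, and the constant is $0$ by Hartogs' lemma. On the other hand
\eqref{2.1} gives
\[
\varphi_t\leq\frac{(w_j-1)\log t-M(t)}{|\log t|}+\frac{\varepsilon}{2}
\qquad\textup{on }U.
\]
Thus $\nu\geq w_j-1$ in (b) and $\nu\leq w_j-1$ in (c). In both cases
$M(t)\leq(w_j-1)\log t+C$ for $t$ near the limit, which is the claim.
\end{proof}

\section{Semicontinuity of the dimensions}\label{s3}

\noindent
In this section and the next, a Seiberg--Witten geometry $(B,D,g)$, a
point $b\in B$ and a scaling chart $x$ at $b$ are fixed. A priori the
local coordinates $x_j$ and the global coordinates $u_j$ are unrelated.
Lemma \ref{l3.1} pairs them and removes as many nonlinear terms as adapted
coordinates allow. It is a normal form of Poincar\'e--Dulac type. Theorem
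\ref{t3.2} is the main result.

\begin{lemma}\label{l3.1}
After a linear change of the $x_j$ which preserves their weights,
\eqref{1.3} and $\ord$, and after renumbering, there are adapted
coordinates $y_1,\dots,y_r$ centered at $b$, with $y_j$ of weight
$\Delta_j$, such that
\begin{equation}\label{3.1}
x_j=y_j+\sum_{|\alpha|\geq 2,\ \Delta\cdot\alpha>\Delta_j}
c_{j\alpha}\,y^\alpha\qquad\textup{for }j=1,\dots,r.
\end{equation}
In this numbering the $w_j$ need not be ordered like the $\Delta_j$.
\end{lemma}

\begin{proof}
After a translation $u(b)=0$. The space $T_b^*B$ has two filtrations,
\[
\langle du_j\ |\ \Delta_j\leq d\rangle\qquad\textup{and}\qquad
\langle dx_j\ |\ w_j\geq d\rangle,\qquad d\in{\mathbb R}.
\]
Any two filtrations of a finite dimensional vector space are split by a
common basis. Choose one. Let $y_j$ be the linear combinations of the
$u_k$, and let $x_j'$ be the linear combinations of the $x_k$, whose
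differentials at $b$ are its elements. They get their weights from the
first and the second filtration, respectively. Then $y$ is adapted. Each
$x_j'$ is a combination of coordinates $x_k$ of at least the same weight,
and conversely. So $\|x'\|$ and $\|x\|$ are comparable near $b$, and
\eqref{1.3} and $\ord$ are preserved. We write $x$ again for $x'$. Now
$x_j=y_j+O(|y|^2)$.

Suppose that $k\geq 2$ and that, for every $j$, all monomials $y^\alpha$
in $x_j-y_j$ with $|\alpha|<k$ have weight greater than $\Delta_j$. Let
$p_j(y)$ be the sum of the terms of $x_j$ with $|\alpha|=k$ and weight at
most $\Delta_j$. As $k\geq 2$, only variables of weight less than
$\Delta_j$ occur in $p_j$. So $y_j':=y_j+p_j(y)$ are adapted coordinates,
and
\[
y_j=y_j'-p_j(y')+O(|y'|^{k+1}).
\]
Substituting this into $x_j$ cancels $p_j$ and changes no other term with
$|\alpha|\leq k$. Thus the assumption holds for $y'$ and $k+1$. A monomial
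with $|\alpha|>\max_j\Delta_j$ has weight greater than every $\Delta_j$.
So \eqref{3.1} is reached after finitely many steps.
\end{proof}

\begin{theorem}\label{t3.2}
Let $(B,D,g)$ be a Seiberg--Witten geometry with ultraviolet dimensions
$\Delta_1\leq\dots\leq\Delta_r$, and let $w_1\leq\dots\leq w_r$ be the
infrared dimensions of a scaling chart at a point $b\in B$.
\begin{itemize}
\item[(a)] $w_j\leq\Delta_j$ for $j=1,\dots,r$.
\item[(b)] $\ord f\leq\deg f$ for every polynomial $f\neq 0$ on $B$.
\item[(c)] If $w_j=\Delta_j$ for all $j$, then $g$ is scale invariant in
suitable adapted coordinates centered at $b$.
\end{itemize}
\end{theorem}

\begin{proof}
We pass to the coordinates and the numbering of lemma \ref{l3.1}.

(a) We will show that in this numbering
\begin{equation}\label{3.2}
w_j\leq\Delta_j\qquad\textup{for }j=1,\dots,r.
\end{equation}
Such inequalities persist when both lists are put into increasing order.

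Choose an index $i$ for which $w_i/\Delta_i$ is maximal. It is enough to
prove $w_i\leq\Delta_i$. Let $L\cong\C$ be the $y_i$-axis, with coordinate
$\zeta=y_i$. By lemma \ref{l2.1} the function
\[
\varphi:=\log|dy_i|\quad\textup{restricted to }L
\]
is subharmonic and not identically $-\infty$. We estimate it at both ends
of $L$. An upper bound for $|dy_i|$ on $B^\circ$ by a function which is
continuous on $B$ holds on $D$ too. So it does not matter whether
$L\subset D$.

On $L$ we have $\|y\|=|\zeta|^{1/\Delta_i}$, and \eqref{1.2} gives
\begin{equation}\label{3.3}
\varphi(\zeta)\leq\Big(1-\frac{1}{\Delta_i}\Big)\log|\zeta|+C
\qquad\textup{for }|\zeta|\geq 1.
\end{equation}
Now let $\zeta$ be small. By \eqref{3.1}, $x_i|_L=\zeta+O(\zeta^2)$, and
for $j\neq i$ only powers $\zeta^k$ with $k\Delta_i>\Delta_j$ occur in
$x_j|_L$. By the choice of $i$ these exponents satisfy
\[
k>\frac{\Delta_j}{\Delta_i}\geq\frac{w_j}{w_i}.
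\]
Therefore
\begin{equation}\label{3.4}
\|x\|\leq C|\zeta|^{1/w_i}\qquad\textup{on }L\textup{ near }b.
\end{equation}
As $dy_i$ and $dx_i$ agree at $b$, we can write
$dy_i=dx_i+\sum_jf_j\,dx_j$ with holomorphic functions $f_j$ which vanish
at $b$. All $|dx_j|$ are bounded near $b$. So \eqref{1.3} gives
\[
|dy_i|\leq C\|x\|^{w_i-1}+C\sum_j|f_j|.
\]
On $L$ the right hand side is at most $C|\zeta|^{1-1/w_i}+C|\zeta|$, by
\eqref{3.4}. Hence
\begin{equation}\label{3.5}
\varphi(\zeta)\leq\Big(1-\frac{1}{w_i}\Big)\log|\zeta|+C
\qquad\textup{for small }\zeta\neq 0.
\end{equation}
The maximum of $\varphi$ on the circle $|\zeta|=e^s$ is a finite convex
function of $s\in{\mathbb R}$. By \eqref{3.5} its slope at $-\infty$ is at
least $1-1/w_i$. By \eqref{3.3} its slope at $+\infty$ is at most
$1-1/\Delta_i$. This proves $w_i\leq\Delta_i$, and with it \eqref{3.2}.

(b) Expand $f=\sum c_\alpha x^\alpha$ at $b$. Let $A$ be the set of those
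$\alpha$ with $c_\alpha\neq 0$ for which $\Delta\cdot\alpha$ is minimal.
By \eqref{3.1}, $x^\alpha-y^\alpha$ consists of monomials in $y$ of weight
greater than $\Delta\cdot\alpha$. So
$\sum_{\alpha\in A}c_\alpha y^\alpha$ is the part of lowest weight of $f$,
as a polynomial in $y$. With \eqref{3.2} we get
\begin{equation}\label{3.6}
\ord f\ \leq\ w\cdot\alpha\ \leq\ \Delta\cdot\alpha\ \leq\ \deg f
\qquad\textup{for all }\alpha\in A.
\end{equation}

(c) The two lists have the same sum, so all inequalities in \eqref{3.2}
are equalities. Then \eqref{3.1} shows $\|x\|\leq C\|y\|$ near $b$, and
the argument in (b) shows $\ord y_j=\Delta_j$. Thus
$|\partial y_j/\partial x_k|\leq C\|x\|^{\Delta_j-\Delta_k}$. Together
with \eqref{1.3} this gives, near $b$,
\begin{equation}\label{3.7}
|dy_j|\leq C\|y\|^{\Delta_j-1}\qquad\textup{for }j=1,\dots,r.
\end{equation}
Because of \eqref{1.2}, the estimate \eqref{3.7} holds on all of $B$.

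Fix $y\in B^\circ$ and $\xi\in\C^r-\{0\}$. For $\theta\in\C$ let
$\psi(\theta)$ be the logarithm of the length of the covector
\[
\sum_j\xi_j\,e^{(1-\Delta_j)\theta}\,dy_j\qquad\textup{at the point}\qquad
(e^{\Delta_1\theta}y_1,\dots,e^{\Delta_r\theta}y_r).
\]
This point lies in $B^\circ$ for all $\theta$ outside a discrete set.
There $\psi$ is subharmonic by lemma \ref{l2.1} (a), and it is bounded
above by \eqref{3.7}. So it extends to a subharmonic function on $\C$
which is bounded above, and therefore it is constant. For $\theta=\log t$
this says that the dual metrics of $\rho_t^*g$ and $t^2g$ agree at $y$.
\end{proof}

\begin{remark}\label{r3.3}
(i) Part (b) is the analogue of the vanishing order estimate of
\cite{Ni,CFYZ,Li}. It does not imply (a). Take $\Delta=(2,2)$, $w=(1,3)$,
$x_1=u_1$ and $x_2=u_2-u_1^2$. Restriction to the conics
$u_2=u_1^2+su_1u_2$, $s\in\C$, shows $\ord f\leq\deg f$ for all $f\neq 0$.
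But $w_2>\Delta_2$, so these data come from no Seiberg--Witten geometry.

(ii) For hypersurface singularities \cite{XY} contains a second form of
semicontinuity. Replace each dimension $\Delta$ of a theory by
$1-(\Delta-1)/\Delta_{\max}$, where $\Delta_{\max}$ is its largest
dimension. Then the number of values in an interval $(s,s+1]$ cannot
increase along a flow. This form is false in general. Take the product of
three rank one cones with dimensions $\frac65,\frac65,6$ and the point
$b=(0,0,1)$. The infrared dimensions are $\frac65,\frac65,1$. The interval
$(-\frac16,\frac56]$ contains one ultraviolet value, namely $\frac16$, and
two infrared values, both equal to $\frac56$.
\end{remark}

\section{Central charges}\label{s4}

\noindent
Besides the dimensions, the formulas of Shapere and Tachikawa
\cite[(3.6), (3.7)]{ST1} involve two further data. One is the
\emph{physical discriminant}, a polynomial $P\neq 0$ on $B$ which vanishes
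on the singular locus of the metric. Its multiplicities were determined in
\cite{Ma}; we will not need them. The other is the number $h$ of free
hypermultiplets at a generic point of $B$. Masses can remove some of
these, so $h_\IR\leq h_\UV$.

We therefore fix any polynomial $P\neq 0$ and any numbers
$h_\IR\leq h_\UV$. The formulas then define $a$ and $c$ by
\begin{align}
12\,c_\UV&=\deg P+2r+h_\UV,&
4\,(2a-c)_\UV&=\sum_j(2\Delta_j-1),\label{4.1}\\
12\,c_\IR&=\ord P+2r+h_\IR,&
4\,(2a-c)_\IR&=\sum_j(2w_j-1).\label{4.2}
\end{align}
The infrared values include the contributions of all decoupled free
fields.

We call the flow \emph{trivial} if $g$ is scale invariant in some adapted
coordinates centered at $b$. We say that it \emph{starts from a conformal
theory} if there is a Seiberg--Witten geometry $(B,D_0,g_0)$ with the same
weights, scale invariant in the coordinates $u$, such that the leading
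part $P_0$ of $P$ vanishes on $D_0$. This is the situation when $g$ is
$g_0$ itself or a deformation of $g_0$ by masses and relevant couplings.
Indeed, $P$ is then weighted homogeneous in $u$ and these parameters
together, so $P_0$ is the physical discriminant of $g_0$.

The next lemma says that the discriminant of a cone involves every
coordinate of dimension greater than one. It will give the strict
inequality for $c$.

\begin{lemma}\label{l4.1}
Let $(B,D_0,g_0)$ be a Seiberg--Witten geometry which is scale invariant
in the coordinates $u$. Suppose that a polynomial $P_0\neq 0$ vanishes on
$D_0$ and does not depend on $u_i$. Then $\Delta_i=1$.
\end{lemma}

\begin{proof}
Let $L$ be a line parallel to the $u_i$-axis on which $P_0$ is not zero.
It does not meet $D_0$ and is simply connected. So the coframe $dz^j$ and
the matrix $\tau$ in \eqref{1.1} can be continued along all of $L$. The
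Siegel upper half space is isomorphic to a bounded domain, hence $\tau$ is
constant on $L$. Write $du_i=\sum\xi_jdz^j$. The $\xi_j$ are entire
functions on $L$. As $\tau$ is constant, \eqref{1.2} shows that they are
$O(|u_i|^{1-1/\Delta_i})$ at infinity. So they are constant, and $|du_i|$
is constant on $L$.

Thus the plurisubharmonic function $\log|du_i|$ is invariant under
translations in $u_i$ outside $\{P_0=0\}$. Plurisubharmonic functions
which agree almost everywhere are equal, so it is invariant on all of $B$.
In particular $|du_i|$ is constant on the $u_i$-axis. By lemma \ref{l2.1}
(b) the constant is not zero. Scale invariance gives
$|du_i|\circ\rho_t=t^{\Delta_i-1}|du_i|$, again on all of $B$. Therefore
$\Delta_i=1$.
\end{proof}

\begin{theorem}\label{t4.2}
For every Seiberg--Witten geometry and every scaling chart the following
holds.
\begin{itemize}
\item[(a)] $c_\IR\leq c_\UV$.
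\item[(b)] If the flow is not trivial, then $(2a-c)_\IR<(2a-c)_\UV$ and
$a_\IR<a_\UV$.
\item[(c)] If the flow is not trivial and starts from a conformal theory,
then $c_\IR<c_\UV$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) is theorem \ref{t3.2} (b) for $f=P$.

(b) The first inequality follows from theorem \ref{t3.2} (a) and (c).
Adding (a) gives the second.

(c) Suppose that $c_\IR=c_\UV$. Then $\ord P=\deg P$. We use the
coordinates and the numbering of lemma \ref{l3.1}. For $f=P$ all
inequalities in \eqref{3.6} are equalities. Hence $P=Q(y)$ with a weighted
homogeneous polynomial $Q$, and $w\cdot\alpha=\Delta\cdot\alpha$ for every
monomial $y^\alpha$ in $Q$. By \eqref{3.2}, $Q$ depends only on those
$y_j$ with $w_j=\Delta_j$.

Let $\hat y_j$ be the leading part of $y_j$ with respect to the original
coordinates $u$. As $y$ is adapted, the $\hat y_j$ generate the graded
ring $\C[u]$ freely. So they are adapted coordinates with the same
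dilations as $u$, and $g_0$ is scale invariant in them. Moreover
$P_0=Q(\hat y)$. If $w_i<\Delta_i$ for some $i$, then $P_0$ does not
depend on $\hat y_i$, and lemma \ref{l4.1} gives $\Delta_i=1\leq w_i$.
This is a contradiction. So $w_j=\Delta_j$ for all $j$, and the flow is
trivial by theorem \ref{t3.2} (c).
\end{proof}

\section{Integrable systems}\label{s5}

\noindent
Coulomb branches usually arise as bases of algebraic integrable systems
\cite{DW,Fr}, and this is often taken as their definition, e.g.\ in
\cite{Ce}. We show that the two conditions of definition \ref{d1.1} are
then automatic.

\subsection{Families of Lagrangian fibrations}\label{s5.1}

Let $M=\C^k$, $k\geq 0$, be a space of parameters with positive weights:
masses, relevant couplings or strong coupling scales. The dilations
$\rho_t$ act on $B\times M$. Consider a normal complex space $\XX$ with a
K\"ahler form $\kappa$ and a holomorphic Poisson bracket, a proper
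surjective holomorphic map $\pi:\XX\to B\times M$ and a $\rho_t$-invariant
analytic subset $\DD\subsetneq B\times M$, such that the following holds.
\begin{itemize}
\item[$i)$] Outside $\DD$ the map $\pi$ is a submersion of manifolds. Its
fibers are $r$-dimensional abelian varieties (without a chosen origin),
polarized by the class of $\kappa$. The symplectic leaves there are the
preimages of the slices $B\times\{m\}$, and the fibers are Lagrangian for
the symplectic form $\sigma$ of the leaves.
\item[$ii)$] The dilations lift to a one-parameter group of automorphisms
of $\XX$ with $\rho_t^*\sigma=t\sigma$.
\end{itemize}
Fix $m\in M$ with $B\times\{m\}\not\subset\DD$. Let $D_m\subset B$ be the
slice of $\DD$, and let $X_m$ be the closure of the preimage of
$(B-D_m)\times\{m\}$. We require:
\begin{itemize}
\item[$iii)$] $\sigma$ extends to a holomorphic two-form on a resolution
of $X_m$.
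\end{itemize}
For example, $X_m$ may be a holomorphic symplectic manifold or have
symplectic singularities. The undeformed slice $B\times\{0\}$ is allowed
to lie in $\DD$, as it does for asymptotically free theories.

A tangent vector $v$ at a point of $B-D_m$ gives a holomorphic one-form
$\alpha_v$ on the fiber $A$, by contraction of $\sigma$ with any lift of
$v$. The formula
\begin{equation}\label{5.1}
g_m(v,v)=i\int_A\alpha_v\wedge\overline{\alpha_v}\wedge\kappa^{r-1}
\end{equation}
defines a special K\"ahler metric on $B-D_m$ \cite{DW}, \cite[\S 3]{Fr}.

\begin{proposition}\label{p5.1}
$(B,D_m,g_m)$ is a Seiberg--Witten geometry with ultraviolet dimensions
$\Delta_1,\dots,\Delta_r$. It is scale invariant if $m=0$.
\end{proposition}

\begin{proof}
The Hamiltonian vector field $V_j$ of $u_j$ is holomorphic on all of
$\XX$. As $\pi$ is proper, its length with respect to $\kappa$ is bounded
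over each compact subset of $B\times M$. On a fiber $A$ over a point
outside $\DD$ it is tangent to $A$ and translation invariant, and
$du_j(v)=\pm\alpha_v(V_j)$.

Let $\kappa_A$ be the average of $\kappa|_A$ over all translations. It is
flat and cohomologous to $\kappa|_A$, so it may replace $\kappa$ in
\eqref{5.1}. This gives $|v|=C_0|\alpha_v|_{\kappa_A}$, where $C_0>0$
depends only on $r$ and the common volume of the fibers. Therefore
\[
C_0\,|du_j|\leq|V_j|_{\kappa_A}\leq\sup_A|V_j|_\kappa.
\]
So $|du_j|$, as a function on the complement of $\DD$, is locally bounded
on $B\times M$.

The lifted dilations preserve the class of $\kappa$ and multiply $\sigma$
by $t$. By \eqref{5.1} they multiply the metrics by $t^2$. This proves the
last statement, and it gives
\[
|du_j|(u,m)=t^{\Delta_j-1}\,|du_j|(\rho_{1/t}u,\rho_{1/t}m).
\]
For fixed $m$ and $t=1+\|u\|$ the point on the right stays in a compact
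set. This proves \eqref{1.2}.

For the area condition choose a resolution $\widetilde X\to X_m$ which is
an isomorphism over $B-D_m$. Condition $iii)$ does not depend on the
resolution, so $\eta:=\sigma\wedge\bar\sigma\wedge\kappa^{r-1}$ is a
smooth form on $\widetilde X$. As $\sigma$ vanishes on the fibers, the
fiber integral of $\eta$ over $B-D_m$ is a nonzero constant multiple of
the K\"ahler form of \eqref{5.1}.

Let $\Phi:\C^2\to B$ be as in definition \ref{d1.1}. Let
$Y\subset\C^2\times\widetilde X$ be the irreducible component of
$\C^2\times_B\widetilde X$ which contains the part over
$\Phi^{-1}(B-D_m)$. It has dimension $r+2$ and is proper over $\C^2$. The
form $\eta$ is bounded on compact subsets. Hence, for small $s_0$, the
area of the disc with parameter $s_0$ is at most a constant times the
volume of $Y\cap\{s=s_0,\ |\zeta|\leq 1\}$, measured with a fixed
hermitian metric. Now $s$ is a nonconstant holomorphic function on the
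irreducible space $Y$. The currents of integration over the level sets of
such a function, counted with multiplicities, depend continuously on the
level \cite[\S 3.3]{Ki}. So these volumes stay bounded as $s_0\to 0$.
\end{proof}

\subsection{Hitchin systems}\label{s5.2}

Here the two conditions can be read off from the Seiberg--Witten
differential, without any information about the singularities of the total
space.

Let $\Sigma$ be a compact Riemann surface of genus $\gamma\geq 2$. Let $G$
be a complex semisimple group with Cartan subalgebra $\mathfrak t$, Weyl
group $W$ and basic invariants $p_l$ of degrees $d_l$. The base of the
Hitchin system \cite{Hi} is
\[
B=\bigoplus_lH^0(\Sigma,K_\Sigma^{\otimes d_l}).
\]
Linear coordinates on the $l$-th summand get the weight $d_l$. For
$b=(b_l)\in B$ the cameral curve
$\Sigma_b\subset\mathfrak t\otimes K_\Sigma$ is defined by the equations
$p_l(\lambda)=b_l$. Here $\lambda$ is the tautological $\mathfrak t$-valued
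one-form, the Seiberg--Witten differential. Let $D$ be the set of $b$ for
which $\Sigma_b$ is singular.

For $b\notin D$ there is an isomorphism
$T_bB\cong H^0(\Sigma_b,\mathfrak t\otimes K_{\Sigma_b})^W$,
$v\mapsto\alpha_v$. Away from the branch points, $\alpha_v$ is the
derivative of $\lambda$ in the direction $v$ over a fixed point of
$\Sigma$. Up to a constant factor the special K\"ahler metric is
$g(v,v)=\langle\alpha_v,\alpha_v\rangle$, where
$\langle\alpha,\beta\rangle=i\int_{\Sigma_b}\alpha\wedge\bar\beta$ is
formed with the Killing form. We use the identity
\begin{equation}\label{5.2}
\nabla_v\lambda=\alpha_v
\end{equation}
for the Gauss--Manin connection $\nabla$, which is proved in
\cite[\S 8.2]{HHP}.

\begin{proposition}\label{p5.2}
$(B,D,g)$ is a scale invariant Seiberg--Witten geometry. Its ultraviolet
dimensions are the $d_l$, each taken $(2d_l-1)(\gamma-1)$ times.
\end{proposition}

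\begin{proof}
The dilation $\rho_t$ multiplies $\lambda$ by $t$, so $g$ is scale
invariant. The multiplicities are given by the Riemann--Roch theorem.

Fix a hermitian metric on $\Sigma$. The map
$\mathfrak t\to\mathfrak t/W$ is proper and weighted homogeneous. So the
pointwise length of $\lambda$ is at most $C\|b\|$. Differentiation of
$p_l(\lambda)=b_l$ gives $v_l=dp_l(\lambda)\,\alpha_v$ away from the
branch points. Hence the $L^2$-norm of $v_l$ on $\Sigma$ is at most
$C\|b\|^{d_l-1}|v|$. This is \eqref{1.2}.

The pairing $\langle\cdot,\cdot\rangle$ is $\nabla$-flat, and $\lambda$ is
a holomorphic section of the cohomology bundle. By \eqref{5.2} the
function $K:=\langle\lambda,\lambda\rangle$ satisfies
$\partial_v\bar\partial_vK=g(v,v)$, so it is a K\"ahler potential. It is
locally bounded on $B$, because $0\leq K\leq C\|b\|^2$. Lemma \ref{l2.2}
(a) gives the area condition.
\end{proof}

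\begin{corollary}\label{c5.3}
Theorems \ref{t3.2} and \ref{t4.2} apply to every scaling chart of the
geometries in propositions \ref{p5.1} and \ref{p5.2}. In particular, at
any point of the Hitchin base and for any $d$, the number of infrared
dimensions $w_j\geq d$ is at most
\[
(\gamma-1)\sum_{d_l\geq d}(2d_l-1).
\]
\end{corollary}

\end{document}
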